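\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\cat}{CAT}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{Outline}{Outline}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bnd}{\partial}
\renewcommand{\epsilon}{\varepsilon}

\title{Path connectivity of CAT(0) boundaries is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

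\begin{document}

\begin{abstract}
In the 1-ended case, boundaries of hyperbolic groups are locally connected and boundaries of CAT(0) groups with isolated flats are path connected. Both properties can fail for other CAT(0) groups, and criteria for them have been found in several special classes. We prove that there is no effective criterion in general. No algorithm decides, given a finite nonpositively curved cube complex with 1-ended universal cover, whether the visual boundary of that cover is path connected, or whether it is locally connected. As a corollary, the failure of either property cannot be characterized by obstructions which are verifiable in finite time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the visual boundary $\bnd X$ of a proper $\cat(0)$ space $X$ which admits a geometric group action. The boundary is connected exactly when $X$ is 1-ended. We are interested in the next two levels of connectivity.

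\begin{question}\label{question}
For which 1-ended $\cat(0)$ spaces $X$ with a geometric action is $\bnd X$ path connected? For which is it locally connected?
\end{question}

The first half is the question posed by Ben-Zvi \cite{BZ}, and the second goes back at least to Mihalik and Ruane \cite{MR}. One reason to ask them is that hyperbolic groups, when 1-ended, always have locally connected boundary \cite{BM,Bow,Swa}, and hence path connected boundary. Another is that a path connected boundary forces semistability at infinity (see \cite{Geo}).

The known answers share a pattern: connectivity fails because of a recognizable feature, usually a splitting. Mihalik and Ruane show that certain amalgams never have locally connected boundary \cite{MR}. Converses in terms of the defining graph hold for large classes of right-angled Coxeter groups \cite{MRT,CM}. For groups with isolated flats, Hruska and Ruane read off local connectivity from the maximal peripheral splitting \cite{HR}, and Ben-Zvi proves that path connectivity always holds in the 1-ended case \cite{BZ}. Path connectivity fails for the Croke--Kleiner space \cite{CK,CMT}, and further failures, again detected by splittings or separating subgraphs, were found by Camp \cite{Camp} and by Ben-Zvi and Kropholler \cite{BK}.

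We show that this pattern cannot continue. Neither half of Question~\ref{question} has an effective answer, even for cube complexes.

\begin{customthm}{\ref{thm main}}
Let $Q_0$ be a finitely presented group. There is an algorithm which turns a word $w$ in the generators of $Q_0$ into a finite, 4-dimensional, nonpositively curved cube complex whose universal cover $X_w$ is 1-ended and has the following properties:
\begin{enumerate}
\item if $w=1$ in $Q_0$, then $\bnd X_w$ is locally connected and path connected;
\item if $w\neq 1$ in $Q_0$, then $\bnd X_w$ is neither path connected nor locally connected.
\end{enumerate}
\end{customthm}

Take $Q_0$ with unsolvable word problem \cite{Nov,Boo}. The words which are trivial in $Q_0$ can be enumerated, so the nontrivial ones cannot. This gives the following.

\begin{corollary}\label{cor}
Consider finite, 4-dimensional, nonpositively curved cube complexes with 1-ended universal cover $X$. It is undecidable whether $\bnd X$ is path connected, and it is undecidable whether $\bnd X$ is locally connected. Moreover, no algorithm halts whenever $\bnd X$ is not path connected and runs forever whenever $\bnd X$ is locally connected.
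\end{corollary}

The last statement excludes every characterization by obstructions whose presence can be confirmed by a finite computation, even if infinitely many kinds of obstruction are allowed. Forbidden configurations in the complex, or in its finite covers, are examples.

Other undecidability results are known in nonpositive curvature. Baumslag, Miller and Short used the construction of Rips \cite{Rips} to produce unsolvable problems about subgroups of hyperbolic groups \cite{BMS}. Bridson and Wilton proved that the existence of a proper finite cover of a nonpositively curved square complex is undecidable \cite{BW}. We too start from the Rips construction, in a form modeled on Wise's \cite{Wise}. The new step is to make the boundary sensitive to membership in a distorted subgroup. We do this by attaching negatively curved pieces along subgroups which are not convex.

For the first half of Theorem~\ref{thm main} we use the following criterion, in which $B_T$ denotes a closed ball in the Tits metric.

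\begin{customthm}{\ref{criterion}}
Let $G$ act geometrically on a proper $\cat(0)$ space $X$, and let $\A\subset\bnd X$ be a $G$-invariant set with at least two points. Suppose that for every $\xi\in\bnd X$ and $\epsilon\in(0,\pi)$, any two points of $\A\setminus\{\xi\}$ lie in a continuum disjoint from $B_T(\xi,\pi-\epsilon)$. Then $\bnd X$ is locally connected.
\end{customthm}

Its proof combines the $\pi$-convergence theorem of Papasoglu and Swenson \cite{PS} with chains of translated continua, in the spirit of \cite{BM,HR,BZ}. The second half of Theorem~\ref{thm main} uses the oscillation discovered in the Croke--Kleiner space \cite{CMT} and a separation argument like that of \cite{BK}.

Our results leave open whether Question~\ref{question} is decidable in dimension 2, and whether local connectivity of $\bnd X$ depends only on the group. They also do not bear on the semistability conjecture, since cubulated groups are semistable at infinity by a theorem of Shepherd \cite{She}.

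\begin{Outline}
Section~\ref{section examples} describes the examples behind the construction. Section~\ref{section boundary} collects background and proves Theorem~\ref{criterion}. In Section~\ref{section polygons} we explain how to attach polygons to cube complexes and give our version of the Rips construction. The space $X_w$ is built in Section~\ref{section space}. Section~\ref{section trivial} treats the case $w=1$, and Section~\ref{section nontrivial} treats the case $w\neq1$ and completes the proof.
\end{Outline}

\section{Key Examples}\label{section examples}

These examples are for motivation only, and no later proof depends on them.

\begin{example}
Let $T$ be a regular tree of valence 4. The boundary of $T\times\R$ is the suspension of a Cantor set. A path from one meridian to another has to pass through a pole, so this boundary is path connected but not locally connected.
\end{example}

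\begin{example}\label{example CK}
The Croke--Kleiner group is $\langle a,b,c,d\mid [a,b],[b,c],[c,d]\rangle$. Think of $a,c$ as horizontal and $b,d$ as vertical. Only one horizontal--vertical pair, $a$ and $d$, fails to commute. A horizontal word with sparse occurrences of $a$ and a vertical word with sparse occurrences of $d$ therefore span a flat sector, whose rays cross $a$-hyperplanes and $d$-hyperplanes alternately. A path approaching the boundary of the sector must visit the boundary of each of these hyperplanes. The $a$-hyperplanes are vertical and the $d$-hyperplanes are horizontal, so the path is forced to oscillate.
\end{example}

\begin{example}
Let $N$ be a finitely generated normal subgroup of a hyperbolic group $H$, let $u\in H$, and put $C=\langle N,au\rangle\leq\langle a\rangle\times H$. Suppose that a negatively curved piece is attached along each coset of $C$. A boundary path can now cross an $a$-hyperplane by a detour through one of these pieces, but it can only enter and leave the piece at limit points of the coset. If $u\in N$, then $C=\langle a\rangle\times N$ has limit points of every slope, and the oscillation of Example~\ref{example CK} can be avoided. If the powers of $u$ grow quickly in $H/N$, then all limit points of $C$ are nearly vertical, and the detours do not help.
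\end{example}

\section{The Visual Boundary}\label{section boundary}

Let $X$ be a proper $\cat(0)$ space with basepoint $o$. We give $\overline X=X\cup\bnd X$ the cone topology, which is compact and metrizable. \emph{The ray to} $\eta\in\bnd X$ means the geodesic ray from $o$. The \emph{limit set} of a subset of $X$ is the part of its closure in $\overline X$ which lies in $\bnd X$. We write $\angle$ for the angular metric and $d_T$ for the Tits metric on $\bnd X$. They induce the same topology, which is finer than the cone topology. Unless we say otherwise, topological terms refer to the cone topology.

We use the following standard facts; see \cite[II.8, II.9]{BH}.
\begin{enumerate}[(B1)]
\item The Alexandrov angle $\angle_o$ is continuous on $\bnd X\times\bnd X$.
\item If $\gamma$ is a ray ending at $\eta$, then $\angle_{\gamma(t)}(\eta,\xi)$ is nondecreasing in $t$ and tends to $\angle(\eta,\xi)$.
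\item A Busemann function $h_\xi$ is convex, and its derivative at $x$ in the direction of $y$ is $-\cos\angle_x(y,\xi)$. In particular,
\[h_\xi(x)-h_\xi(y)\leq d(x,y)\cos\angle_x(y,\xi).\]
\item If the two angles of a triangle with one ideal vertex add up to $\pi$, then its convex hull is flat.
\end{enumerate}

We also need two deeper results.

\begin{thm}[$\pi$-convergence, {\cite[Theorem 4]{PS}}]\label{pi}
Let $G$ act properly on $X$, and let $g_n\in G$ satisfy $g_no\to\eta\in\bnd X$ and $g_n^{-1}o\to\xi\in\bnd X$. Let $\theta\in[0,\pi]$, and let $L\subset\bnd X\setminus B_T(\xi,\theta)$ be compact. Then every neighborhood of $B_T(\eta,\pi-\theta)$ contains $g_nL$ for all large $n$.
\end{thm}

\begin{prop}\label{antipode}
Suppose $X$ admits a geometric action and contains no 3-dimensional flat. If $F\subset X$ is a flat plane and $\xi\in\bnd X$, then some point of $\bnd F$ has Tits distance at least $\pi$ from $\xi$.
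\end{prop}

\begin{proof}
By \cite[Theorem C]{Kle}, the Tits boundary is a $\cat(1)$ space of geometric dimension 1. By \cite[Lemma 3.1]{BL}, in a $\cat(1)$ space of geometric dimension $n$, every point is at distance at least $\pi$ from some point of any given embedded round $n$-sphere.
\end{proof}

\begin{thm}\label{criterion}
Let $G$ act geometrically on a proper $\cat(0)$ space $X$, and let $\A\subset\bnd X$ be a $G$-invariant set with at least two points. Suppose that for every $\xi\in\bnd X$ and $\epsilon\in(0,\pi)$, any two points of $\A\setminus\{\xi\}$ lie in a continuum disjoint from $B_T(\xi,\pi-\epsilon)$. Then $\bnd X$ is locally connected.
\end{thm}

\begin{proof}
Fix a metric $\rho$ for the cone topology on $\overline X$ and distinct points $m_1,m_2\in\A$. For $g\in G$, let $m(g)$ be whichever of $m_1,m_2$ is $\rho$-farther from $g^{-1}o$, breaking ties arbitrarily. Choose $D$ so that every point of $X$ is within $D$ of the orbit $Go$, and let $S$ be the finite set of $s\in G$ with $d(o,so)\leq2D+1$.

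We claim that for each $\delta>0$, if $d(o,go)$ is large enough and $s\in S$, then $g\,m(g)$ and $gs\,m(gs)$ lie in a continuum in $\bnd X$ which is within $\rho$-distance $\delta$ of $go$. Otherwise there is a sequence of counterexamples $(g_n,s)$ with $g_no\to\eta$, $g_n^{-1}o\to\xi$, and with $m=m(g_n)$ and $m'=m(g_ns)$ independent of $n$. Since $\rho(m,g_n^{-1}o)\geq\rho(m_1,m_2)/2$, we have $m\neq\xi$. In the same way $m'\neq s^{-1}\xi$. Pick $\epsilon$ so that $B_T(\eta,\epsilon)$ lies in the open $\delta/2$-ball about $\eta$. By hypothesis, $m$ and $sm'$ lie in a continuum $L$ disjoint from $B_T(\xi,\pi-\epsilon)$. By Theorem~\ref{pi}, $g_nL$ is within $\delta$ of $g_no$ for large $n$. This contradiction proves the claim.

Now let $\gamma$ be the ray to a point $\eta$, and choose $g_i\in G$ with $d(g_io,\gamma(i))\leq D$. Then $g_i^{-1}g_{i+1}\in S$, and $\rho(g_io,\eta)\to0$ uniformly in $\eta$. For large $i$, the claim gives continua $L_i$ joining $g_im(g_i)$ to $g_{i+1}m(g_{i+1})$ which converge to $\eta$, again uniformly. So for large $r$ the set
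\[L(\eta,r)=\{\eta\}\cup\bigcup_{i\geq r}L_i\]
is a continuum, and its diameter tends to $0$ with $1/r$ uniformly in $\eta$.

If the ray $\gamma'$ to $\eta'$ satisfies $d(\gamma(r),\gamma'(r))\leq1$, then the corresponding elements satisfy $g_r^{-1}g'_r\in S$. One more application of the claim joins $L(\eta,r)$ to $L(\eta',r)$ by a small continuum. Such points $\eta'$ form a neighborhood of $\eta$. Thus every point of $\bnd X$ has arbitrarily small connected neighborhoods, and $\bnd X$ is locally connected.
\end{proof}

\section{Polygons and the Rips Construction}\label{section polygons}

From now on, all cubes have side length $1/2$. A loop or segment of integer length is understood to be subdivided accordingly. Recall that a cube complex is nonpositively curved when its links are flag simplicial complexes, and that a subcomplex is locally convex when its links are full subcomplexes.

\begin{defn}[Polygon]
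For integers $k\geq5$ and $L\geq1$, the \emph{$k$-gon of side $L$} is the disk formed by $k$ squares of side $L/2$ placed cyclically around a common vertex, its \emph{center}. We subdivide it into squares of side $1/2$. It has $k$ \emph{corners}, which are the boundary vertices lying in just one small square. The other boundary vertices are \emph{straight}.
\end{defn}

When a polygon is attached to a cube complex along a closed edge path, each corner adds an edge to a link. Each straight vertex adds a path of length two through a new vertex of the link. This gives the following test.

\begin{lem}\label{gluing}
Attach polygons to a cube complex along closed edge paths without backtracking. Suppose the links are flag simplicial complexes after the edges coming from corners are added. Suppose also that at each straight vertex, the incoming and outgoing edges are not adjacent in the link so obtained. Then the resulting complex is nonpositively curved.
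\end{lem}

\begin{proof}
Each new path of length two joins distinct non-adjacent vertices, so it creates no double edge and lies in no triangle. The links at interior vertices of polygons are cycles of length at least four.
\end{proof}

\begin{lem}\label{noflat}
Let $D$ be the interior of a polygon which is an open subset of a $\cat(0)$ cube complex. Then $D$ meets no flat plane, and no closed flat half-plane whose boundary line is disjoint from $D$.
\end{lem}

\begin{proof}
The intersection of such a plane or half-plane with $D$ is closed in $D$, and it is open in $D$ by invariance of domain. If it were nonempty it would be all of $D$. But the cone angle at the center exceeds $2\pi$.
\end{proof}

The next proposition is a variant of Wise's version \cite{Wise} of the Rips construction \cite{Rips}.

\begin{prop}\label{rips}
Let $Q$ be a finitely presented group with generators $q_1,\dots,q_m$. There is a finite nonpositively curved square complex $K$, obtained by attaching polygons to a wedge of unit loops $q_1,\dots,q_m,x_0,\dots,x_n$, such that:
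\begin{enumerate}
\item $N=\langle x_0,\dots,x_n\rangle$ is normal in $H=\pi_1K$, and $q_i\mapsto q_i$ induces an isomorphism $H/N\cong Q$;
\item the universal cover $\tilde K$ is Gromov hyperbolic;
\item the loop $x_0$ is a closed local geodesic.
\end{enumerate}
\end{prop}

\begin{proof}
Take the relators of $Q$ to be nonempty reduced words. Let $\mathcal R$ consist of these relators together with the words $q_ix_jq_i^{-1}$ and $q_i^{-1}x_jq_i$. The size of $\mathcal R$ is linear in $n$, so we may choose $n$ with $n^2\geq5|\mathcal R|$. Let $L\geq|\omega|+4$ for all $\omega\in\mathcal R$. For each $\omega\in\mathcal R$ attach a pentagon of side $L$ whose sides read
\[x_{i_1}x_0\,\omega\,x_0^{L-|\omega|-3}x_{j_1},\qquad x_{i_2}x_0^{L-2}x_{j_2},\qquad\dots,\qquad x_{i_5}x_0^{L-2}x_{j_5}.\]
Here the indices $i_k,j_k$ lie in $\{1,\dots,n\}$. We choose them so that the ordered pairs $(j_k,i_{k+1})$ which occur at corners, with $k$ read modulo 5, are all different, over all of the pentagons.

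Each corner joins the terminal end of some $x_j$ to the initial end of some $x_i$, with $i,j\geq1$. So the corners form a simple bipartite graph in the link of the wedge point. Every straight passage through the wedge point involves $x_0$ or some $q_i$, and these loops meet no corner. Lemma~\ref{gluing} therefore applies. Statement (3) holds because the two ends of $x_0$ are not adjacent in the link.

The pentagons express each $\omega\in\mathcal R$ as an element of $N$, so $N$ is normal. Killing the $x_j$ leaves exactly the relators of $Q$. This proves (1). By Lemma~\ref{noflat}, $\tilde K$ contains no flat plane, so (2) follows from the Flat Plane Theorem \cite[III.H.1.5]{BH}.
\end{proof}

\section{Fixing a Space}\label{section space}

Fix a finitely presented group $Q_0$ and put $Q=Q_0*\langle\tau\rangle$, generated by $\tau$ and the generators of $Q_0$. Let $K$, $H$ and $N$ be given by Proposition~\ref{rips}. We first build a complex $Y$ which does not depend on $w$. We then define two subgroups which do, and attach pieces along them.

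\subsection*{The complex $Y$}
Take two copies $K_1,K_2$ of $K$, with groups $N_j\trianglelefteq H_j$. Write $c\in N_1$ and $b\in N_2$ for the copies of $x_0$. Form $W_1$ by wedging a unit loop $a$ onto $K_1$, and $W_2$ by wedging a unit loop $d$ onto $K_2$, in each case at the wedge point of $K$. Put $V_j=\pi_1W_j$ and
\[Y=(W_1\times K_2)\cup(K_1\times W_2)\subset W_1\times W_2.\]
We call the first factor \emph{horizontal} and the second \emph{vertical}. Let $z_0\in Y$ be the product of the wedge points.

The link of $z_0$ is obtained from its link in $W_1\times W_2$ by deleting the four edges which join an end of $a$ to an end of $d$. These edges are maximal simplices, so the link is still flag. All other links are joins of flag complexes. Hence $Y$ is nonpositively curved. Let $Z$ be its universal cover, $o\in Z$ a lift of $z_0$, and $\Gamma=\pi_1(Y,z_0)$. The group $\Gamma$ is generated by
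\[P_1=V_1\times H_2\qquad\text{and}\qquad P_2=H_1\times V_2.\]

\begin{defn}[Blocks and walls]
A \emph{block of type 1} is a component of the preimage of $W_1\times K_2$ in $Z$, and a \emph{block of type 2} is a component of the preimage of $K_1\times W_2$. An \emph{$a$-wall} is a component of the preimage of $\{\text{midpoint of }a\}\times K_2$. We define \emph{$d$-walls} symmetrically.
\end{defn}

Blocks and walls are convex, since they cover locally convex subcomplexes. The walls are pairwise disjoint copies of $\tilde K$. Each is two-sided and so separates $Z$ into two components. An $a$-wall lies in one block of type 1 and meets no other block, and similarly for $d$-walls.

The inclusion of $Y$ lifts to a map $\Phi\colon Z\to\tilde W_1\times\tilde W_2$. It preserves the horizontal and vertical lengths of paths and embeds each block isometrically. Write $d_j(z,z')$ for the distance between the $\tilde W_j$-coordinates of $\Phi(z)$ and $\Phi(z')$. Note that an $a$-wall has constant $\tilde W_1$-coordinate and a $d$-wall has constant $\tilde W_2$-coordinate.

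\subsection*{Two subgroups}
Since $H$ acts freely and cocompactly on $\tilde K$, we can fix an integer $M\geq1$ such that each $h\in H$ moves the base vertex of $\tilde K$ a distance at least $10|h|/M$. Here $|h|$ is word length in the generators $q_i,x_j$.

Let $s_1,\dots,s_p$ be the generators of $V_1$, that is, $a$ and the generators of $H_1$. Let $s'_1,\dots,s'_p$ be the corresponding generators of $V_2$. Given a word $w$ in the generators of $Q_0$, define
\[u_i=\tau^{2iM}\,w\,\tau^{M}\,w^{-1}\,\tau^{-(2i+1)M},\qquad 1\leq i\leq p.\]
Write $u_i^{(j)}$ and $x_k^{(j)}$ for the words $u_i$ and $x_k$ read in $H_j$, and set
\begin{align*}
C_1&=\big\langle x_0^{(2)},\dots,x_n^{(2)},\ s_1u_1^{(2)},\dots,s_pu_p^{(2)}\big\rangle\leq P_1,\\
C_2&=\big\langle x_0^{(1)},\dots,x_n^{(1)},\ s'_1u_1^{(1)},\dots,s'_pu_p^{(1)}\big\rangle\leq P_2.
\end{align*}

\begin{lem}\label{subgroups}
If $w=1$ in $Q_0$, then $C_1=V_1\times N_2$ and $C_2=N_1\times V_2$. If $w\neq1$ in $Q_0$, then
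\[d_2(o,go)\geq10\,d_1(o,go)\ \text{ for }g\in C_1,\qquad d_1(o,go)\geq10\,d_2(o,go)\ \text{ for }g\in C_2.\]
\end{lem}

\begin{proof}
If $w=1$, then each $u_i$ is trivial in $Q$ and so lies in $N$. This gives the first statement.

Suppose $w\neq1$, and let $\omega$ be a reduced word in $p$ letters. In the product $\omega(u_1,\dots,u_p)$, the powers of $\tau$ which meet between consecutive factors never cancel completely. For factors with the same sign their total exponent is an odd multiple of $M$. For factors $u_i^{\pm1}u_j^{\mp1}$ it is $2(j-i)M\neq0$. So the middle syllable $\tau^{\pm M}$ of each factor survives in the normal form in $Q_0*\langle\tau\rangle$, and the product has length at least $M|\omega|$ in $Q$.

Write $g=(g_1,g_2)\in C_1$ as a word in the given generators, delete the letters $x_k^{(2)}$, and freely reduce to get a word $\omega$. Then $g_1=\omega(s_1,\dots,s_p)$, and $g_2$ maps to $\omega(u_1,\dots,u_p)$ in $Q$. Therefore $d_1(o,go)\leq|\omega|$ and $d_2(o,go)\geq10|g_2|/M\geq10|\omega|$. The case of $C_2$ is symmetric.
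\end{proof}

\subsection*{The complex $Y_w$}
For $j=1,2$, let $R_j$ be a wedge of circles with wedge point $r_j$, one circle for each of the listed generators of $C_j$. Subdivide each circle so that it spells its generator. Thus each edge $e$ of $R_j$ is oriented and labeled by a unit loop $s_e$ of $Y$ based at $z_0$. For each $j$ we enlarge $Y$ in three steps.

\begin{enumerate}
\item Take two closed surfaces of genus $\ell$, where $\ell$ is one more than twice the number of edges of $R_j$. Each is made from a $4\ell$-gon of side 3 by the gluing $[\alpha_1,\beta_1]\cdots[\alpha_\ell,\beta_\ell]$. Identify the two loops $\alpha_1$, and call the common base vertex $v_j$.
\item For each vertex $r$ of $R_j$, add a segment $t_r$ of length 1 from $z_0$ to $v_j$.
\item For each edge $e$ of $R_j$, running from $r$ to $r'$, attach a pentagon of side 3 whose sides read
\[t_r^{-1}s_et_{r'},\qquad y_1,\qquad y_2,\qquad y_3,\qquad y_4.\]
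Here $y_1,y_3$ are loops $\alpha_i$ of the first surface and $y_2,y_4$ are loops $\alpha_i$ of the second, always with $i\geq2$. No loop $\alpha_i$ is used more than once in this step.
\end{enumerate}

Call the result $Y_w$. It is a finite 4-dimensional cube complex. Since $Y$ and $M$ are fixed, $Y_w$ can be computed from $w$. Let $X=X_w$ be its universal cover and $G=\pi_1(Y_w,z_0)$.

\begin{prop}\label{npc}
The complex $Y_w$ is nonpositively curved, $Y$ and the four surfaces are locally convex in it, and $X$ is 1-ended.
\end{prop}

\begin{proof}
All of the new corners are at $v_1$ and $v_2$, and no straight vertex maps to these points. In the link of $v_j$, each surface contributes a cycle in which ends of $\alpha$-loops alternate with ends of $\beta$-loops. Each corner of a pentagon joins either two $\alpha$-ends from different surfaces, or an $\alpha$-end and the end of some $t_r$. Each $\alpha$-end meets at most one such corner, and the ends of $\alpha_1$ meet none.

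It follows that this link is a simple graph in which each of the two cycles is a full subgraph. It has no triangle through a $\beta$-end, since the two neighbors of a $\beta$-end are not adjacent. Any other triangle would consist of pentagon corners, two of which would meet at an $\alpha$-end. So there are no triangles.

At $z_0$, each new straight passage is between some $t_r$ and a loop of $Y$, and these are not adjacent. The remaining straight vertices lie in the interior of a loop or of some $t_r$. By Lemma~\ref{gluing}, $Y_w$ is nonpositively curved. Every edge added to a link at a straight vertex has a new endpoint, so $Y$ and the surfaces have full links.

By Stallings' theorem, a group generated by two finitely generated 1-ended subgroups with infinite intersection is 1-ended. This applies to $\Gamma=\langle P_1,P_2\rangle$. It also applies to the subgroup $G_j\leq G$ generated by the two surface groups at $v_j$, based at $z_0$ by means of $t_{r_j}$. The pentagons show that $G=\langle\Gamma,G_1,G_2\rangle$ and that the infinite group $C_j$ lies in $\Gamma\cap G_j$. Two more applications show that $G$ is 1-ended.
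\end{proof}

We regard $Z$ as a convex subcomplex of $X$. Let $\tilde R_j$ be the graph with vertices $(g,r)$, where $g\in\Gamma$ and $r$ is a vertex of $R_j$, and with an edge from $(g,r)$ to $(gs_e,r')$ for each edge $e$ from $r$ to $r'$. It maps to $Z$ by $(g,r)\mapsto go$. Its components correspond to the cosets $gC_j$. The image of a component is connected, lies in a block of type $j$, and stays a bounded distance from $gC_jo$.

\begin{defn}[Branch]
A \emph{branch} is a component $U$ of $X\setminus Z$. Its \emph{base} is $\overline U\cap Z$, where the closure is taken in $X$.
\end{defn}

\begin{lem}\label{branch}
The base of each branch is the image of a single component of $\tilde R_1$ or $\tilde R_2$.
\end{lem}

\begin{proof}
A small regular neighborhood of $Z$ contains the beginning of each lift of $t_r$ which starts in $Z$, and a collar of the segment $s_e$ in each pentagon which meets $Z$. Its frontier is a bicollared copy of $\tilde R_1\sqcup\tilde R_2$. If one branch contained two components of this frontier, then some loop, closed up through $Z$, would cross one of them exactly once. This is impossible because $X$ is simply connected.
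\end{proof}

We say that a branch has \emph{type $j$} if it comes from $\tilde R_j$.

\section{Local Connectivity When $w$ Is Trivial}\label{section trivial}

In this section we verify the hypothesis of Theorem~\ref{criterion} when $w=1$. The first two lemmas hold for every $w$.

\begin{defn}[Sheets and clusters]
A \emph{sheet} is a component of the preimage in $X$ of one of the four surfaces. A \emph{cluster} is a component of the union of all sheets. We write $\A$ for the union of the boundaries of all sheets, and $\A(\C)$ for the union of the boundaries of the sheets in a cluster $\C$.
\end{defn}

A sheet is a convex, Gromov hyperbolic plane with cocompact stabilizer, so its boundary is a circle. Two sheets which meet share a line covering $\alpha_1$, so their circles share at least two points. Consequently $\A(\C)$ is path connected, and remains so when any one point is removed.

\begin{lem}\label{isolated}
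Each point of $\A$ is at infinite Tits distance from every other point of $\bnd X$.
\end{lem}

\begin{proof}
Let $\gamma$ be a ray in a sheet $\Pi$, ending at $\eta$. It suffices to show that there is no $\xi$ with $0<\angle(\eta,\xi)<\pi$. Suppose there is. By (B2) and (B3), the slope of $h_\xi\circ\gamma$ tends to a number $\kappa\in(-1,1)$. Move the points $\gamma(n)$ into a compact set by elements stabilizing $\Pi$ and pass to a limit. We obtain a line $\lambda\subset\Pi$ and a point $\xi'\in\bnd X$ such that $h_{\xi'}\circ\lambda$ is affine with slope $\kappa$. By (B3), for $s<t$ the triangle with vertices $\lambda(s),\lambda(t),\xi'$ has two nonzero angles adding up to $\pi$. By (B4), $\lambda$ bounds a flat half-plane $E$.

Since $\Pi$ is Gromov hyperbolic, $E\not\subset\Pi$. So some point of $E\cap\Pi$ is a limit of points of $E\setminus\Pi$. Near that point, $X$ consists of edges and polygons added in steps (1)--(3). The set $E\setminus\Pi$ is open in $E$, so it meets the interior of one of these polygons, necessarily one not contained in $\Pi$. That interior is open in $X$ and disjoint from $\lambda$, contradicting Lemma~\ref{noflat}.
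\end{proof}

\begin{lem}\label{no3}
The space $X$ contains no 3-dimensional flat.
\end{lem}

\begin{proof}
Outside the translates of $Z$, which are pairwise disjoint, $X$ is 2-dimensional. So we may assume that such a flat $E$ lies in $Z$. Each wall has an open product neighborhood $\tilde K\times(0,1)$ in $Z$, corresponding to the interior of the loop $a$ or $d$. Suppose $E$ meets one of these. The $(0,1)$-coordinate is locally affine on $E$, so it is constant near a given point along some plane in $E$. A geodesic line of $Z$ with a segment in a slice $\tilde K\times\{t\}$ stays in that slice. Hence the whole plane lies in a slice, which is impossible as $\tilde K$ is hyperbolic. Therefore $E$ avoids all of these neighborhoods and lies in a copy of $\tilde K\times\tilde K$. But a product of two hyperbolic spaces contains no 3-dimensional flat.
\end{proof}

Let $J=\langle c,b\rangle\cong\Z^2$. By Proposition~\ref{rips}(3), $J$ acts cocompactly by translations on a flat plane $F\subset Z$. For $h\neq1$ in a conjugate of $J$, write $h^{\pm}$ for the endpoints of an axis of $h$.

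Now fix $\xi\in\bnd X$ and $\epsilon\in(0,\pi)$. Call two points of $\bnd X$ \emph{linked} if they lie in a continuum disjoint from $B_T(\xi,\pi-\epsilon)$. This relation is transitive. By Lemma~\ref{isolated}, any two points of $\A(\C)\setminus\{\xi\}$ are linked. So it makes sense to ask whether two clusters are linked, and this is an equivalence relation on clusters.

\begin{lem}\label{link}
Two clusters which are stabilized by the same conjugate $gJg^{-1}$, with $g\in G$, are linked.
\end{lem}

\begin{proof}
By Lemma~\ref{no3} and Proposition~\ref{antipode}, some point of $g\bnd F$ has Tits distance at least $\pi$ from $\xi$. The points $h^+$, for nontrivial $h\in gJg^{-1}$, are Tits dense in $g\bnd F$. So we can choose $h$ with $d_T(\xi,h^+)>\pi-\epsilon$. We show that $h^+$ is linked to every cluster $\C$ stabilized by $h$.

Pick $m\in\A(\C)$ and a path $L\subset\A(\C)$ from $m$ to $hm$. The point $h^-$ lies on a Tits circle, so by Lemma~\ref{isolated} the path $L$ is disjoint from $B_T(h^-,\pi)$. By Theorem~\ref{pi}, the sets $h^nL$ converge to $h^+$. In particular they avoid $\xi$ for $n\geq n_0$, say. Then $\{h^+\}\cup\bigcup_{n\geq n_0}h^nL$ is a continuum which joins $h^+$ to $\A(\C)$. It is disjoint from $B_T(\xi,\pi-\epsilon)$ by Lemma~\ref{isolated} and the choice of $h$.
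\end{proof}

\begin{prop}\label{positive}
If $w=1$ in $Q_0$, then $\bnd X$ is locally connected.
\end{prop}

\begin{proof}
By Theorem~\ref{criterion}, it is enough to show that all clusters are linked, for every $\xi$ and $\epsilon$. Call a cluster \emph{adjacent} to a translate of $Z$ if a lift of some $t_r$ joins them. Since $X$ is connected, the graph recording these adjacencies is connected. Since $\xi$ is arbitrary, it suffices to show that the clusters adjacent to $Z$ itself are linked.

To a vertex $(g,r)$ of $\tilde R_j$, assign the cluster at the far end of the lift of $t_r$ which starts at $go$. The sides $y_1,\dots,y_4$ of the pentagons show that this assignment is constant on components of $\tilde R_j$. Let $\C_j(g)$ be the cluster assigned to $(g,r_j)$. Every cluster adjacent to $Z$ has this form, and $gC_jg^{-1}$ stabilizes $\C_j(g)$.

By Lemma~\ref{subgroups}, $C_j$ is normal in $P_j$, and $J\leq C_1\cap C_2$. So for $g\in\Gamma$ and $s\in P_j$, the group $gJg^{-1}$ stabilizes each of $\C_1(g)$, $\C_2(g)$ and $\C_j(gs)$. These three clusters are linked by Lemma~\ref{link}. As $P_1$ and $P_2$ generate $\Gamma$, all clusters adjacent to $Z$ are linked.
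\end{proof}

\section{Failure of Path Connectivity When $w$ Is Nontrivial}\label{section nontrivial}

Throughout this section we assume that $w\neq1$ in $Q_0$, until the final proof. We first construct a flat sector as in Example~\ref{example CK}.

Let $n_1=1$ and $n_{k+1}=10(n_k+1)$. Let $\gamma_1\colon[0,\infty)\to W_1$ be the path which reads $a$ on $[n_k,n_k+1]$ for each odd $k$, and reads $c$ on all other unit intervals. Let $\gamma_2\colon[0,\infty)\to W_2$ read $d$ on $[n_k,n_k+1]$ for each even $k$, and $b$ elsewhere. Both are local geodesics. Put
\[S=\{(x,y)\in\R^2: x\geq0,\ x/10\leq y\leq10x\}.\]
If $(x,y)\in S$ and $n_k<x<n_k+1$, then $y<n_{k+1}$, and also $y>n_{k-1}+1$ when $k\geq2$. So $\gamma_1(x)$ and $\gamma_2(y)$ are never both in the interiors of $a$ and $d$, and $\gamma_1\times\gamma_2$ maps $S$ into $Y$. Let $\sigma\colon S\to Z$ be the lift with $\sigma(0,0)=o$. Both $\sigma$ and $\Phi$ are 1-Lipschitz and $\Phi\circ\sigma$ is an isometric embedding, so $\sigma$ is an isometric embedding.

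Let $\zeta_+$, $\zeta$ and $\zeta_-$ be the endpoints of the rays in $\sigma(S)$ of slopes $10$, $1$ and $1/10$. Then
\begin{equation}\label{wide}
\angle_o(\zeta_+,\zeta_-)=\pi/2-2\arctan(1/10)>1.
\end{equation}

For odd $k$, let $A_k$ be the $a$-wall containing $\sigma(S\cap\{x=n_k+\frac12\})$. For even $k$, let $A_k$ be the $d$-wall containing $\sigma(S\cap\{y=n_k+\frac12\})$. Let $B_k$ be the block containing $A_k$. The ray to $\zeta$ crosses $A_1,A_2,\dots$ transversely and in this order. Since the walls are convex and pairwise disjoint, the $A_k$ are distinct, and in $Z$ each separates $o$ from all the later ones.

\begin{defn}[Extreme points]
Each $\eta\in\bnd B_k$ makes an angle $\theta(\eta)\in[0,\pi/2]$ with the horizontal factor of $B_k$. For odd $k$ we call $\eta$ \emph{extreme} if $\tan\theta(\eta)\geq10$, which includes $\theta(\eta)=\pi/2$. For even $k$ we call $\eta$ \emph{extreme} if $\tan\theta(\eta)\leq1/10$.
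\end{defn}

We show that, as seen from $o$, the extreme points alternate between the two sides of the sector.

\begin{lem}\label{position}
For all large $k$, every extreme point $\eta\in\bnd B_k$ satisfies $\angle_o(\eta,\zeta_+)<1/5$ if $k$ is odd, and $\angle_o(\eta,\zeta_-)<1/5$ if $k$ is even.
\end{lem}

\begin{proof}
Let $k\geq3$ be odd. The even case is the same with the coordinates exchanged. Put
\[y_k=n_{k-1}+1,\qquad x_k=y_k/10=n_{k-2}+\tfrac{11}{10},\qquad p_k=\sigma(x_k,y_k).\]
The point $p_k$ lies on the ray to $\zeta_+$. It also lies in $B_k$, because $\sigma(S\cap\{n_{k-1}+1\leq y\leq n_{k+1}\})$ is connected, projects into $W_1\times K_2$, and meets $A_k$.

The block $B_k$ meets no $d$-wall, so both $A_{k-1}$ and $A_{k-2}$ separate it from $o$ in $Z$. Hence the geodesic from $o$ to any $z\in B_k$ meets both of these walls. The $\tilde W_1$-coordinate of $A_{k-2}$ is a single point, at distance $x_k-\frac35$ from that of $o$ and at distance $\frac35$ from that of $p_k$. Splitting the geodesic at $A_{k-2}$, we see that its horizontal length is at least $x_k+d_1(p_k,z)-\frac65$. Splitting it at $A_{k-1}$ instead, its vertical length is at least $y_k+d_2(p_k,z)-1$.

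Let $\theta=\theta(\eta)$, and take $z$ on the ray from $p_k$ to $\eta$. Then $d_1(p_k,z)=d(p_k,z)\cos\theta$ and $d_2(p_k,z)=d(p_k,z)\sin\theta$. The length of any path is at least $\cos\theta$ times its horizontal length plus $\sin\theta$ times its vertical length. Therefore
\[d(o,z)\geq x_k\cos\theta+y_k\sin\theta+d(p_k,z)-3.\]
Let $z$ tend to $\eta$, and put $\theta_+=\arctan10$. We get
\[h_\eta(o)-h_\eta(p_k)\geq d(o,p_k)\cos(\theta-\theta_+)-3.\]
By (B3), $\cos\angle_o(\zeta_+,\eta)\geq\cos(\theta-\theta_+)-3/d(o,p_k)$. Since $\eta$ is extreme, $0\leq\theta-\theta_+\leq\arctan(1/10)<1/10$. Since $d(o,p_k)\to\infty$, the lemma follows.
\end{proof}

Let $\F$ be the set of points of $\bnd X$ whose rays meet every $A_k$. It contains $\zeta$. As $Z$ is convex and $d(o,A_k)\to\infty$, the ray to a point of $\F$ lies in $Z$. The ray to a point outside $\F$ misses $A_k$ for all large $k$.

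The wall $A_k$ does not separate $X$, since branches cross it. The next lemma shows that these branches give no useful detours.

\begin{lem}\label{crossing}
Let $E\subset\bnd X$ be a connected set containing a point of $\F$ and a point whose ray misses $A_k$. Then $E$ contains an extreme point of $\bnd B_k$.
\end{lem}

\begin{proof}
By symmetry, assume that $k$ is odd. Suppose that $E$ contains no extreme point of $\bnd B_k$.

Let $U$ be a branch of type 1 whose base lies in $B_k$, and let $O_U$ be the set of points whose rays enter $U$. This set is open. Since $Z$ is convex, a ray which enters $U$ stays there. We claim that the frontier of $O_U$ lies in the limit set of the base of $U$. Let $\eta_n\in O_U$ converge to $\eta\notin O_U$, and let $z_n$ be the last point of $Z$ on the ray to $\eta_n$. If the $z_n$ are unbounded, then a subsequence of them converges to $\eta$. If they are bounded, then the ray to $\eta$ eventually lies in $\overline U\setminus U$, which is the base. This proves the claim.

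By Lemma~\ref{branch}, the base of $U$ stays a bounded distance from some $gC_1o\subset B_k$. By Lemma~\ref{subgroups}, its limit set consists of extreme points. So $E$ misses the frontier of $O_U$. Since $E$ is connected and contains a point of $\F$, it misses $O_U$ altogether.

Let $X'$ be obtained from $X$ by removing all such branches $U$. We have shown that the rays to points of $E$ lie in $X'$. The base of each remaining branch is connected and lies in a block other than $B_k$, so it is disjoint from $A_k$. Thus $X'\setminus A_k$ is the disjoint union of two relatively open sets $X^-\ni o$ and $X^+$, each consisting of one side of $A_k$ in $Z$ together with the branches based there.

Let $E^+$ be the set of points of $E$ whose rays meet $X^+$. It is open in $E$, and by hypothesis it is neither empty nor all of $E$. So there are points $\eta_n\in E^+$ converging to some $\eta\in E\setminus E^+$. The ray to $\eta_n$ meets the convex set $A_k$ in a compact interval, and lies in $X^+$ beyond the last point $z_n$ of that interval. If the $z_n$ are unbounded, then $\eta\in\bnd A_k$. If they are bounded, then the ray to $\eta$ eventually lies in $X^+\cup A_k$, hence in $A_k$, and again $\eta\in\bnd A_k$. But the points of $\bnd A_k$ are vertical, and so extreme. This is a contradiction.
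\end{proof}

\begin{prop}\label{negative}
If $w\neq1$ in $Q_0$, then $\bnd X$ is not path connected.
\end{prop}

\begin{proof}
The ray from $o$ reading $bbb\cdots$ meets no wall, so its endpoint is not in $\F$. Suppose $f\colon[0,1]\to\bnd X$ is a path from $\zeta$ to this endpoint. Then $f^{-1}(\F)$ is a nonempty proper subset of $[0,1]$, so it has a frontier point $t$. By (B1), there is an interval $I$, open in $[0,1]$ and containing $t$, such that any two points of $f(I)$ make an angle less than $1/2$ at $o$.

The connected set $f(I)$ contains a point of $\F$ and a point outside $\F$. By Lemma~\ref{crossing}, it contains an extreme point of $\bnd B_k$ for every large $k$. Applying Lemma~\ref{position} to one large odd $k$ and one large even $k$ gives
\[\angle_o(\zeta_+,\zeta_-)<\tfrac15+\tfrac12+\tfrac15<1,\]
which contradicts \eqref{wide}.
\end{proof}

\begin{thm}\label{thm main}
Let $Q_0$ be a finitely presented group. There is an algorithm which turns a word $w$ in the generators of $Q_0$ into a finite, 4-dimensional, nonpositively curved cube complex whose universal cover $X_w$ is 1-ended and has the following properties:
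\begin{enumerate}
\item if $w=1$ in $Q_0$, then $\bnd X_w$ is locally connected and path connected;
\item if $w\neq 1$ in $Q_0$, then $\bnd X_w$ is neither path connected nor locally connected.
\end{enumerate}
\end{thm}

\begin{proof}
The algorithm outputs $Y_w$. By Proposition~\ref{npc}, this complex is nonpositively curved and $X_w$ is 1-ended, so $\bnd X_w$ is a compact, connected, metrizable space. Such a space is path connected whenever it is locally connected. Thus (1) follows from Proposition~\ref{positive}, and (2) follows from Proposition~\ref{negative}.
\end{proof}

\end{document}
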